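\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theoremV}{Theorem V}
\newtheorem*{claim}{Claim}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bA}{\mathbb A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\last}{\operatorname{last}}

\begin{document}
\title[Triangles of equal area]{Triangles of equal area spanned by points over number fields of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

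\begin{abstract}
We show that $n$ points of the plane with coordinates in a number field of degree at most $d$ span $O_{d,\eps}(n^{2+\eps})$ triangles of any given nonzero area. The exponent $2$ cannot be lowered. The arithmetic input is Vojta's height inequality with empty boundary, which we take from a recent preprint of OpenAI and apply on fibered powers.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

\subsection{The problem of Oppenheim.}
How many triangles of the same nonzero area can $n$ points of the plane span? Oppenheim asked this in 1967. Erd\H{o}s and Purdy \cite{EP} proved the upper bound $O(n^{5/2})$, and found sets of integer points spanning $\gg n^2\log\log n$ such triangles. The exponent in the upper bound was lowered to $7/3$ by Pach and Sharir \cite{PaS}, to $44/19$ by Dumitrescu, Sharir and T\'oth \cite{DST}, to $9/4+\eps$ by Apfelbaum and Sharir \cite{AS}, and to $20/9$ by Raz and Sharir \cite{RS}. These proofs use incidence geometry. We know of no better bound in the literature even for arbitrary sets of integer points.

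In this paper we determine the exponent for integer points, and more generally for points over number fields of bounded degree. No restriction is placed on the size of the coordinates.

\subsection{Vojta's inequality.}
Heights are absolute and logarithmic. For a number field $L$ put $\mathrm{d}(L)=\log|\operatorname{disc}L|/[L:\QQ]$.

\begin{theoremV}
Let $Z$ be a smooth, geometrically integral projective variety over a number field $k$, and let $A$ be an ample line bundle. For every $d\ge1$ and $\eps>0$ there is a proper closed subset of $Z$ outside which all algebraic points $x$ with $[k(x):k]\le d$ satisfy
$$h_{K_Z}(x)\le \mathrm{d}(k(x))+\eps\,h_A(x)+O(1).$$
\end{theoremV}

This is the case of empty boundary in a conjecture of Vojta \cite{Vo}. It is a special case of Theorem A of the preprint \cite{OAI}, and we quote it in the form recorded in \cite[Theorem $V_0$]{ZZ}. We use it as a black box and have not checked its proof. A reader who does not wish to rely on that preprint may read our theorem as a consequence of Vojta's conjecture.

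\subsection{Fibered powers.}
Caporaso, Harris and Mazur \cite{CHM} obtained uniform bounds by regarding many rational points on one member of a family as a single point on a fibered power. Their method was carried to higher dimensions in \cite{Ab} and \cite{AV}. The work closest to ours in technique is that of Zhang and Zhang \cite{ZZ} on toral eigenfunctions. They apply Theorem V to independent copies of a tuple in an ultraproduct, and compare differentials on the resulting fibered power. We use the same device in Section \ref{Sec:powers}.

\subsection{Triangles over number fields.}
Over any field of characteristic $0$, the area of a triangle $pqr$ means $\frac12\det(q-p,r-p)$, taken up to sign.

\begin{maintheorem}
For every $d\ge1$ and $\eps>0$ there is a constant $c(d,\eps)$ with the following property. If $K$ is a number field of degree at most $d$, then any $n$ points of $K^2$ span at most
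$$c(d,\eps)\,n^{2+\eps}$$
triangles of any given nonzero area.
\end{maintheorem}

The same bound follows over every finitely generated field $K$ of characteristic $0$. Indeed, if $K$ has degree $d$ over $\QQ(x_1,\dots,x_r)$, a general rational specialization of the $x_i$ sends the configuration into a number field of degree at most $d$, keeping the points distinct and the area nonzero. Our constant is not effective. The problem for arbitrary real points, with a constant independent of the field, remains open.

\subsection{}
In a counterexample, any vertex of a triangle can slide parallel to the opposite side into $n^\eps$ positions. Hence many long strips of triangles share their first and last members. We study the Zariski closure $Y$ of such a collection of strips.

In Section \ref{Sec:powers} we draw three conclusions about $Y$ from Theorem V: it is not of general type, its tangent space satisfies a height inequality, and its Iitaka map takes values of small height. In Section \ref{Sec:strips} we show that $Y$ has a nonzero holomorphic volume form, and that the Iitaka fiber through a strip depends algebraically on that strip alone. In Section \ref{Sec:proof} we determine the valuations of the vertices, and use them to compute the norm of the tangent space of the Iitaka fiber twice, once from each end of the strip. The two answers are incompatible.

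\section{The height inequality on fibered powers}\label{Sec:powers}

\subsection{Conjugates and loci}\label{Ssec:loci}
Fix a nonprincipal ultrafilter on $\NN$ and work in the corresponding ultrapower of $(\NN,+,\cdot)$, which is $\aleph_1$-saturated. Number fields, their elements and their finite subsets are coded by integers. Cardinalities are then definable, and so are inequalities between heights, or between the sums over places considered below.

Let $K_\nu$ be number fields of degree $d$, each with a $\QQ$-basis, and let $F$ be their ultraproduct. We name the code of $F$ and its basis by a constant. The algebraic closure $k$ of $\QQ$ in $F$ is a number field, embedded in almost all $K_\nu$.

Parameter sets $C$ are always countable. A \emph{conjugate} of a tuple over $C$ is a tuple of the same type over $C$. Since the structure is linearly ordered, a tuple outside the definable closure $\dcl(C)$ has infinitely many conjugates. In particular, the field $F_C=F\cap\dcl(C)$ is algebraically closed in $F$.

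\begin{definition}
The \emph{locus} of $y\in F^J$ over $C$ is the Zariski closure $Y\subset\bA^J$ of the set of its conjugates over $C$.
\end{definition}

By saturation, $Y$ contains a $C$-definable set containing $y$, and is the closure of that set. So $Y$ is defined over $F_C$, with $y$ as a generic point, and $Y$ is geometrically irreducible. By saturation again there are \emph{independent conjugates} $y_1,y_2,\dots$, by which we mean that each is generic in $Y$ over $F_C$ and its predecessors.

\subsection{Heights at a given scale}\label{Ssec:scale}
Let $H$ be an infinite positive nonstandard real. Two such numbers are \emph{comparable} if each is at most a standard multiple of the other. Let $F_H\subset F$ be the field of elements of height $O(H)$. An element is \emph{small} if its height is $o(H)$, that is, an infinitesimal multiple of $H$. The small elements also form a field.

Call $\Phi:\mathbb R^s\to\mathbb R$ \emph{tropical} if it is built from the coordinates using $+$, $-$ and $\max$. For a place $v$ of $K_\nu$ put $n_v=[K_{\nu,v}:\QQ_v]/d$, and write $\st$ for the standard part. The next lemma is standard in the theory of globally valued fields \cite{BDHS}.

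\begin{lemma}\label{Lem:measure}
Let $E$ be a countable field with $k\subset E\subset F_H$. There is a measure space $\Omega$ of nonarchimedean absolute values on $E$, trivial on $k$, such that for every tuple $x$ from $E^\times$ and every tropical $\Phi$,
$$\int_\Omega\Phi(\log|x|)=\st\Big(\frac1H\sum_vn_v\Phi(\log|x|_v)\Big).$$
\end{lemma}

{\bf Proof.} Write $E^\times=\{x_1,x_2,\dots\}$ and choose real $\eps_i>0$ with $2\eps_ih(x_i)<2^{-i}H$. At stage $\nu$, call $i\le\nu$ active if $x_{i,\nu}\ne0$ and this inequality holds for the representatives. Put $w_v=\sum\eps_i\big|\log|x_{i,\nu}|_v\big|$, summed over active $i$. Whenever $w_v\neq0$, give mass $n_vw_v/H_\nu$ to the point $(\log|x_{i,\nu}|_v/w_v)_i$ of the compact space $\prod_i[-1/\eps_i,1/\eps_i]$, with inactive coordinates set to zero. The total mass is at most $1$. Take the weak limit along the ultrafilter, and define $\log|x_i|$ to be the $i$-th coordinate.

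The formula holds because $\Phi$ is continuous and homogeneous. Each of the countably many instances of multiplicativity, of the ultrametric inequality and of triviality on $k$ says that a nonnegative tropical function vanishes. The sum of that function over places is $O(1)$, so the instance holds almost everywhere. \qed

\medskip
Relations between functions on $\Omega$ are understood to hold almost everywhere. The field $E$ is always taken large enough to contain the elements under discussion. For $x\in E^\times$ we have the product formula $\int\log|x|=0$, and $x$ is small if and only if $|x|=1$. Replacing $H$ by a comparable number only rescales the measure.

We say that $C$ \emph{fixes the scale} if $H$ is comparable to the height of some tuple from $F_C$. In that case conjugation over $C$ preserves $F_H$ and the integrals in Lemma \ref{Lem:measure}. It therefore preserves smallness, and all identities between tropical functions.

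\begin{lemma}\label{Lem:Vojta}
There is a real number $c_0$ with the following property. Let $L\subset F_H$ be a finitely generated extension of $k$, let $Z$ be a smooth projective model of $L/k$, and let $x\in Z(F)$ be the point given by $L\subset F$. Then $h_{K_Z}(x)\le c_0H$.
\end{lemma}

{\bf Proof.} Choose $\alpha\in F_H$ with $[k(\alpha_\nu):k]$ maximal along the ultrafilter. For $\beta\in F_H$, the field $k(\alpha_\nu,\beta_\nu)$ is generated by $\alpha_\nu+j\beta_\nu$ for some bounded integer $j$. Hence $\beta_\nu\in k(\alpha_\nu)$ for almost all $\nu$. Thus $x$ is represented by points $x_\nu\in Z(k(\alpha_\nu))$, and $\mathrm d(k(\alpha_\nu))=O(1+h(\alpha_\nu))=O(H_\nu)$ with a constant independent of $Z$. Since $x$ is generic, almost all $x_\nu$ avoid any given proper closed subset. Finally $h_A(x)=O(H)$, so we may apply Theorem V with $\eps$ so small that $\eps h_A(x)\le H$. \qed

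\subsection{Loci are not of general type}
The following is a form of the uniformity theorems of \cite{CHM} and \cite{AV}.

\begin{proposition}\label{Prop:notgt}
A locus $Y$ of positive dimension is not of general type.
\end{proposition}

{\bf Proof.} Suppose it is. Expand $y$ in the basis of $F$ to get $\tilde y\in({}^*\QQ)^{dJ}$, and let $\tilde Y$ be its locus over $C$. Geometrically, $\tilde Y$ lies in the product of the $d$ Galois conjugates of $Y$ and dominates each factor.

An irreducible $X\subset X_1\times X_2$ dominating two varieties of general type is of general type. Indeed, the components of a general fiber of $X\to X_1$ move in a family covering $X_2$, so they are points or of general type. By Viehweg \cite{Vi}, Kodaira dimension is additive in a fibration whose base is of general type. By induction, $\tilde Y$ is of general type.

Let $\QQ(b)\subset{}^*\QQ\cap\dcl(C)$ be a finitely generated field of definition of $\tilde Y$, and let $\tilde y_1,\dots,\tilde y_N$ be independent conjugates. A model of $\QQ(b,\tilde y_1,\dots,\tilde y_N)$ is birational to the $N$-th fibered power of a family with generic fiber $\tilde Y$. Its rational points are dense, since it has a generic point over ${}^*\QQ$. By Abramovich's theorem \cite[Theorem 0.1]{Ab}, some fibered power of such a family dominates, over a number field, a variety of general type of positive dimension. But Theorem V with $d=1$ shows that rational points on the latter are not dense. \qed

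\subsection{The tangent inequality}
For the rest of this section, $C$ fixes the scale, $y\in F_H^J$, and the locus $Y$ of $y$ over $C$ has dimension $m>0$. All conjugates of $y$ lie in $F_H^J$, so $Y$ is defined over $F_C\cap F_H$.

\begin{proposition}\label{Prop:tangent}
Let $w\in\bigwedge^mT_yY$ be nonzero, with coordinates in $F_H$. Then
$$\int\sup_{f_1,\dots,f_m}\Big(\log|df_1\wedge\dots\wedge df_m(w)|-2\sum_i\log^+|f_i(y)|\Big)\le0,$$
where the $f_i$ range over the rational functions on $Y$ defined over $F_C\cap F_H$.
\end{proposition}

{\bf Proof.} By monotone convergence it suffices to treat a finite set of $m$-tuples $f$, each with $df=df_1\wedge\dots\wedge df_m\neq0$. Let $\Lambda$ be the resulting integral. Fix one tuple $f^0$. By the product formula we may assume $df^0(w)=1$.

Choose a finitely generated field $k(b)\subset F_C\cap F_H$ over which $Y$ and these functions are defined, with transcendence basis $b_1,\dots,b_e$. Take independent conjugates $y_1,\dots,y_N$. Let $Z$ be a smooth projective model of $k(b,y_1,\dots,y_N)$ on which all the $b_i$ and all the $f_i(y_j)$ are morphisms to $\PP^1$. Each choice $\mathbf f=(f^1,\dots,f^N)$ of tuples gives a rational top form
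$$\eta_{\mathbf f}=db_1\wedge\dots\wedge db_e\wedge df^1(y_1)\wedge\dots\wedge df^N(y_N).$$
Let $\eta_0$ correspond to $(f^0,\dots,f^0)$.

If $g:Z\to\PP^1$ is a morphism, then $dg$ is a regular section of $\Omega^1_Z\otimes g^*\mathcal O(2)$. So, for a fixed adelic metric on $K_Z$,
$$\log\|\eta_{\mathbf f}\|_v\le2\sum_g\log^+|g|_v+O_v(1),$$
where $g$ runs over the functions occurring in $\eta_{\mathbf f}$, and the constants vanish above all but finitely many places of $k$. Hence
$$-\log\|\eta_0\|_v\ge\max_{\mathbf f}\Big(\log|\eta_{\mathbf f}/\eta_0|_v-2\sum_g\log^+|g|_v\Big)-O_v(1).$$
Now $\eta_{\mathbf f}/\eta_0=\prod_j(df^j/df^0)(y_j)$, so the maximum may be taken separately for each $j$. Sum over places at the point $x$ of Lemma \ref{Lem:Vojta}. Every conjugate contributes $\Lambda$, and we obtain
$$N\Lambda-2\sum_i\st(h(b_i)/H)\le c_0 .$$
As $N$ is arbitrary, $\Lambda\le0$. \qed

\subsection{The Iitaka map has small values}
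Birational invariants of $Y$ are those of a smooth projective model. Recall that when $\kappa(Y)\ge0$, a sufficiently divisible pluricanonical system defines the Iitaka fibration. Its base has dimension $\kappa(Y)$, and its geometric generic fiber has Kodaira dimension $0$ \cite[\S2.1.C]{La}.

We also use the following theorem of Popa and Schnell \cite[Theorem 1.4]{PoS}. Let $\pi:Z\to B$ be a morphism of projective varieties, with $Z$ smooth and $\dim B=e$, and let $A$ be ample and globally generated on $B$. Then $\pi_*\omega_Z^{\otimes l}\otimes A^{\otimes l(e+1)}$ is globally generated for all $l\ge1$.

\begin{proposition}\label{Prop:Iitaka}
Suppose $\kappa=\kappa(Y)\ge0$. After enlarging $C$ without changing the locus of $y$, we can find rational functions $\phi_1,\dots,\phi_\kappa$ on $Y$, defined over $F_C\cap F_H$, such that
\begin{enumerate}
\item they form a transcendence basis for the function field of the base of the Iitaka fibration;
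\item the values $\phi_i(y)$ are small.
\end{enumerate}
\end{proposition}

{\bf Proof.} We may assume $\kappa>0$. Let $Y$ be defined over a finitely generated field $k(b)\subset F_C\cap F_H$. Choose an even $l$ for which $|lK_Y|$ defines the Iitaka fibration, and a basis $\omega_1,\dots,\omega_g$ of $H^0(lK_Y)$ over $k(b)$. Put $\Delta(u_1,\dots,u_g)=\det(\omega_i(u_j))$. For $(g-1)$-tuples $\mathbf u,\mathbf v$ and points $a,a'$ of $Y$, set
$$\chi(\mathbf u,\mathbf v,a,a')=\frac{\Delta(\mathbf u,a)\,\Delta(\mathbf v,a')}{\Delta(\mathbf u,a')\,\Delta(\mathbf v,a)}.$$
This is a rational function on $Y^{2g}$. By Ramsey's theorem and saturation, we can choose independent conjugates $y_1,y_2,\dots$ whose increasing subtuples of any given length are all conjugate over $C$. Then $\eta=\st(h(\chi)/H)$ is the same for all increasing $2g$-tuples. We claim that $\eta=0$.

Divide $y_1,\dots,y_{2gN}$ into $N$ consecutive blocks, with values $\chi_1,\dots,\chi_N$. Fix a projective model $B$ of $k(b)$, of dimension $e$, and a very ample $A$ on it. Let $\pi:Z\to B$ be a smooth projective model of $k(b,y_1,\dots,y_{2gN})$. By the theorem just quoted, the space
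$$\Gamma=H^0\big(Z,\ lK_Z+l(e+1)\pi^*A\big)$$
spans $H^0(lK_Y)^{\otimes2gN}$ over $k(b)$, once we trivialize the bundles on $B$ at its generic point.

Permutations of the $y_j$ act birationally on $Z$ over $B$, and so act on $\Gamma$. Antisymmetrize over each of the $2N$ groups of variables $(\mathbf u,a)$ and $(\mathbf v,a')$. This yields a nonzero element of $\Gamma$ which is a $k(b)$-multiple of the product of the corresponding $2N$ determinants. Exchanging $a$ and $a'$ in the $j$-th block multiplies it by $\chi_j^{-1}$. We thus get $2^N$ elements of $\Gamma$, proportional to the products $\prod_{j\in S}\chi_j^{-1}$ for $S\subset\{1,\dots,N\}$. Their values at $x$ form a projective point of height $\sum_jh(\chi_j)$. Lemma \ref{Lem:Vojta} gives
$$N\eta\le lc_0+l(e+1)\st(h_A(b)/H),$$
and the claim follows.

Now take $\mathbf u_1,\dots,\mathbf u_g,a,a'$ in increasing order from the sequence. After conjugating this tuple we may assume $a'=y$. Add the other entries to $C$. The locus is unchanged, since all later members of the sequence are conjugate to $a'$ over these entries. The $\Delta(\mathbf u_i,\cdot)$ form a basis of $H^0(lK_Y)$, because no point of $\PP^{g-1}$ lies on every hyperplane spanned by general points of the nondegenerate image of $Y$. Hence the functions $\chi(\mathbf u_1,\mathbf u_i,a,\cdot)$, for $2\le i\le g$, generate the function field of that image. Choose the $\phi_i$ among them. \qed

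\section{Strips of triangles}\label{Sec:strips}

This section is purely geometric.

\subsection{Slides and strips}
From now on a \emph{triangle} is a triple $(p,q,r)$ with $\det(q-p,r-p)=1$, up to cyclic rotation. Two distinct triangles $(p,q,r)$ and $(p',q,r)$ differ by a \emph{slide} along the edge $(q,r)$. In that case $p'-p=t(r-q)$, and we call $t$ the parameter of the slide.

A \emph{strip} with parameters $(t_1,\dots,t_J)$ is a sequence $p_0,\dots,p_{J+2}$ such that $(p_0,p_1,p_2)$ is a triangle and
\begin{equation}\label{Eq:strip}
p_{i+2}=p_{i-1}+t_i(p_{i+1}-p_i),\qquad1\le i\le J.
\end{equation}
Every $T_i=(p_i,p_{i+1},p_{i+2})$ is then a triangle. The parameters are affine invariants. Take $T_0$ to be the standard triangle $((0,0),(1,0),(0,1))$. Then $T_J$ is a polynomial function of the parameters, which we denote by $\last:\bA^J\to\bA^6$.

\subsection{An integrability lemma}

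\begin{lemma}\label{Lem:integral}
There is a positive continuous function $\varphi$ on $\CC^6$ such that $\varphi\circ\last$ is Lebesgue integrable on $\CC^J$.
\end{lemma}

{\bf Proof.} Write $\hat p=(p,1)\in\CC^3$, and let $\langle p\rangle=\|\hat p\|$ be its hermitian norm. Both $p_{i-1}$ and $p_{i+2}$ lie on the line with coefficient vector
$$\ell_i=\hat p_i\times\hat p_{i+1}-(0,0,1)=\hat p_{i-1}\times(\hat p_{i+1}-\hat p_i).$$
In the coordinate $t_i$, the Fubini--Study probability measure on this line has density $\pi^{-1}\|\ell_i\|^2\langle p_{i+2}\rangle^{-4}$. Choose $p_3,p_4,\dots$ successively at random according to these measures. Put
$$\nu_i=\frac{\|\ell_i\|}{\langle p_i\rangle\langle p_{i+1}\rangle},\qquad\varphi=\langle p_{J+1}\rangle^{-2}\langle p_{J+2}\rangle^{-4}.$$
The product of the densities telescopes, and the integral in question is a constant times $\EE\prod_{i=2}^J\nu_i^{-2}$.

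Fix $i\ge2$ and condition on $p_0,\dots,p_i$. Up to a phase, $x=\hat p_{i+1}/\langle p_{i+1}\rangle$ is a uniformly distributed unit vector in a plane $\Pi\subset\CC^3$ containing $\hat p_{i-2}$. For any linear form of norm one on $\Pi$, the square of its modulus at $x$ is uniformly distributed in $[0,1]$. The third coordinate has norm at least $\langle p_{i-2}\rangle^{-1}$ on $\Pi$, so
$$\EE\langle p_{i+1}\rangle\le2\langle p_{i-2}\rangle.$$

Next, $\nu_i=\|Mx\|/\langle p_i\rangle$, where $Mx=\hat p_i\times x-(0,0,x_3)$. The two largest singular values of $M$ are within $1$ of $\langle p_i\rangle$, and $\det M=-1$. Hence the smallest is $\gg\langle p_i\rangle^{-2}$, and the middle one is $\gg\langle p_i\rangle$. Restricting to $\Pi$ gives $\nu_i^2\gg u+\langle p_i\rangle^{-6}$, with $u$ uniform in $[0,1]$. For $0<\eta<1$, H\"older's inequality yields
$$\EE\big(\nu_i^{-2}\langle p_{i+1}\rangle^\eta\big)\le\big(\EE\,\nu_i^{-2/(1-\eta)}\big)^{1-\eta}\big(\EE\langle p_{i+1}\rangle\big)^\eta\ll_\eta\langle p_i\rangle^{6\eta}\langle p_{i-2}\rangle^\eta .$$
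With $Q_i=\prod_{j\le i}\langle p_j\rangle\ge1$, the conditional expectation of $\nu_i^{-2}Q_{i+1}^\eta$ is therefore $\ll_\eta Q_i^{7\eta}$. Apply this for $i=J,J-1,\dots,2$, starting with $\eta=7^{-J}$. \qed

\subsection{Subvarieties through a generic strip}

\begin{proposition}\label{Prop:forms}
Over an algebraically closed field of characteristic $0$, let $Y\subset\bA^J$ be an irreducible subvariety of positive dimension on which $\last$ is constant. Suppose that $Y$ contains a point $y$ whose coordinates are algebraically independent over $\QQ$. Then $p_g(Y)\ge1$. If $p_g(Y)=1$, then $Y$ is defined over $\overline{\QQ(y)}$.
\end{proposition}

{\bf Proof.} Let $B$ be the $\overline\QQ$-subvariety of the Hilbert scheme of $\PP^J$ whose generic point is the closure of $Y$. Let $\cY\subset B\times\bA^J$ be the corresponding family. Shrink $B$ so that it is smooth with \'etale coordinates $b_1,\dots,b_e$, the fibers are integral with the same geometric genus, and $\last$ is constant on each fiber. The map $\cY\to\bA^J$ is dominant, because of the point $y$. Put $c=J-\dim Y$, and pass to complex points.

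At a general point $a$ of a general fiber $Y_b$, the map $\rho_a$ from $T_bB$ to the normal space of $Y_b$ at $a$ is surjective. Given $c$ indices $S\subset\{1,\dots,e\}$, contract $dt_1\wedge\dots\wedge dt_J$ with the vectors $\rho_a(\partial/\partial b_j)$ for $j\in S$. This gives rational top forms $\omega_S$ on $Y_b$, not all zero. Their values at $a$ are the Pl\"ucker coordinates of $\rho_a$.

Fix the $b_j$ with $j\notin S$. The part of $\cY$ over this slice is algebraic of dimension $J$, so each of its components maps to $\CC^J$ with finite degree or with vanishing Jacobian. By Lemma \ref{Lem:integral}, the pullback of $(\varphi\circ\last)\,|dt_1\wedge\dots\wedge dt_J|^2$ has finite integral over it. The weight $\varphi\circ\last$ is constant on fibers. By Fubini's theorem, all the $\omega_S$ are square integrable on $Y_b$ for almost every $b$. A square integrable rational top form is holomorphic on a smooth projective model, so $p_g(Y)\ge1$.

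If $p_g(Y)=1$, the $\omega_S$ are proportional, so $\ker\rho_a$ does not depend on $a$. A vector in this kernel defines an embedded first order deformation of the closure of $Y_b$ which vanishes generically. It then vanishes everywhere, as $Y_b$ is integral. Since $B$ lies in the Hilbert scheme, the vector is zero. Thus $e=c$ and $\dim\cY=J$. As $y$ already has transcendence degree $J$, the Hilbert point of $Y$ is algebraic over $\QQ(y)$. \qed

\section{Proof of the Main Theorem}\label{Sec:proof}

\subsection{Reduction to a rich family}
Suppose the theorem fails. After passing to a subsequence and rescaling one coordinate, we have $\eps>0$, fields $K_\nu$ of a fixed degree $d$, and sets $P_\nu\subset K_\nu^2$ of size $n_\nu\to\infty$, each spanning more than $n_\nu^{2+\eps}$ triangles.

We discard poor triangles, in the manner of \cite{DST} and \cite{AS}. As long as some ordered pair is an edge of at least one but fewer than $n_\nu^\eps$ of the remaining triangles, delete those triangles. There are fewer than $n_\nu^2$ pairs, so a nonempty family $\cT_\nu$ survives. Let $P\subset F^2$, $\cT$ and $n$ be the ultraproducts, and name them by constants. For an edge $e$, let $\cT_e$ be the set of members of $\cT$ having that edge.

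We use Hrushovski's coarse dimension \cite{Hr}; see also \cite[\S2.1]{BB}. For a definable $X\subset P^s$, put $\delta(X)=\st(\log|X|/\log n)$. For a tuple $a$ from $P$, let $\delta(a/C)$ be the infimum of $\delta(X)$ over the $C$-definable sets $X$ containing $a$. Since cardinalities are definable, the following hold.
\begin{enumerate}
\item $\delta(ab/C)=\delta(a/bC)+\delta(b/C)$.
\item A nonempty $C$-definable $X$ contains some $a$ with $\delta(a/C)=\delta(X)$.
\item If $C\subset C'$, then $a$ has a conjugate $a'$ over $C$ with $\delta(a'/C')=\delta(a/C)$.
\end{enumerate}
Also $\delta(a/C)>0$ implies $a\notin\dcl(C)$. By construction, $\delta(\cT_e)\ge\eps$ for every edge $e$ of a member of $\cT$.

\subsection{Choice of a frame}\label{Ssec:frame}
Call $T\in\cT$ \emph{generic} if $\delta(T)=\delta(\cT)$. Let $e$ be an edge of $T$, and let $C$ contain $T$. A \emph{general slide} of $T$ along $e$ over $C$ is a triangle $T'\in\cT_e$ with $\delta(T'/C)=\delta(\cT_e)$. For every $C_0\subset C$ we then have $\delta(T'/C_0)=\delta(e/C_0)+\delta(\cT_e)$, and hence
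\begin{equation}\label{Eq:slide}
\delta(T'/C_0)-\delta(T/C_0)=\delta(\cT_e)-\delta(T/C_0e)\ge0.
\end{equation}
In particular, a general slide of a generic triangle is generic.

A \emph{walk} is a sequence of generic triangles, of standard finite length, in which neighbors differ by a slide. Let $\delta_0\le3$ be the supremum of $\delta(T/R)$ over all pairs $R,T$ joined by a walk. Say that $T$ is \emph{remote} from $R$ if they are joined by a walk and $\delta(T/R)>\delta_0-\eps$. By \eqref{Eq:slide}, general slides of a remote triangle over sets containing $R$ are again remote, and
\begin{equation}\label{Eq:remote}
\delta(T/Re)>0\quad\text{for each edge $e$ of a triangle $T$ remote from $R$.}
\end{equation}

\begin{definition}
A triangle is \emph{free} over $R$ if none of its vertices lies in the definable closure of $R$ and the other two.
\end{definition}

Thus remote triangles are free, and so are their conjugates over $R$.

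Choose a walk $\gamma$ from some $R$ to a triangle $T_0$ remote from it. Let $\gamma'$ be a conjugate of $\gamma$ over $T_0$ with $\delta(\gamma'/\gamma)=\delta(\gamma/T_0)$. By additivity this relation between $\gamma$ and $\gamma'$ is symmetric. We may therefore assume that the largest height $M$ of a slide parameter in $\gamma$ is at most the largest such height $M'$ in $\gamma'$.

Every triangle $T$ of $\gamma'$ is remote from $R$. Indeed, it is joined to $R$ through $T_0$, and as all the triangles involved are generic,
$$\delta(T/R)=\delta(R/T)\ge\delta(R/\gamma')=\delta(R/T_0)=\delta(T_0/R).$$

From now on we use the affine coordinates in which $R$ is the standard triangle, and ``free'' means free over $R$. A free triangle has infinite height, by Northcott's theorem. The coordinates of $T_0$ are integer polynomials in the slide parameters of $\gamma$, so
\begin{equation}\label{Eq:frame}
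h(T_0)=O(1+M)=O(1+M').
\end{equation}

\subsection{The valuations of a free triangle}
For a point $p$, let $|p|$ be the maximum of the absolute values of its coordinates. For a triangle $T=(p,q,r)$, let $\partial_p$ denote differentiation with respect to $p$ in the direction $r-q$. Put
$$\Lambda_p=\sup_f\big(\log|\partial_pf(T)|-2\log^+|f(T)|\big),$$
where $f$ ranges over the rational functions over $k$ in the six coordinates which are regular at $T$.

\begin{proposition}\label{Prop:structure}
Let $T=(p,q,r)$ be free, and let $H$ be comparable to $h(T)$. There are functions $\alpha,\beta$ on $\Omega$ such that, with $z_a=\log^+|a|-\alpha$ for each vertex $a$, the following hold for every labeling of the vertices.
\begin{enumerate}
\item $\min(z_q,z_r)=0$ and $\log|q-r|=z_q+z_r+\beta$.
\item $\int z_p=\int z_q=\int z_r$.
\item $\Lambda_p\ge z_q+z_r-2z_p$.
\item The height of the edge $(q,r)$ is comparable to $H$.
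\end{enumerate}
\end{proposition}

{\bf Proof.} Put $s_p=\log|q-r|$, and define $s_q,s_r$ likewise. Call the edge $(q,r)$ \emph{inert} at a point of $\Omega$ if the absolute value is trivial on the field $k(q,r)$. Define
$$\lambda_p=\begin{cases}-2\log^+|p|&\text{where $(q,r)$ is inert,}\\ s_p-\min(s_q,s_r,\log|p|)&\text{elsewhere.}\end{cases}$$

\emph{Step 1: $\Lambda_p\ge\lambda_p$.} At a given absolute value, choose a coordinate in which $r-q$ attains its norm. If $(q,r)$ is inert, take for $f$ that coordinate of $p$.

Otherwise choose $\xi\in k(q,r)^\times$ with $|\xi|\ne1$, and let $g$ be that coordinate of $p-q$, of $p-r$, or of $p$. Freeness gives $g(T)\ne0$. By Dirichlet's theorem there are integers $i\ge1$ and $j$ for which $f=g^i\xi^j$ has $\log|f|$ arbitrarily close to $0$. Since $|i|=1$,
$$\log|\partial_pf|-2\log^+|f|=s_p-\log|g|-\big|\log|f|\big|.$$
The three choices of $g$ give the inequality.

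\emph{Step 2: $\int\lambda_p\le0$.} If $q$ and $r$ have small coordinates, then $(q,r)$ is inert almost everywhere and $\lambda_p\le0$. Otherwise $\{R,q,r\}$ fixes the scale. By freeness, the locus of $p$ over this set is the line through $p$ parallel to $r-q$. Proposition \ref{Prop:tangent} gives $\int\Lambda_p\le0$.

\emph{Step 3: $\lambda_p+\lambda_q+\lambda_r\ge0$.} Up to relabeling there are three cases.

Case 1: no edge is inert. Say $s_p\le s_q\le s_r$. The sum is at least
$$(s_p-s_q)+(s_q-s_p)+(s_r-s_p)=s_r-s_p\ge0.$$
If the sum vanishes, then the three sides have the same norm and each vertex has at least that norm. In that event $|p|=|q|=|r|$ and all three terms vanish.

Case 2: $(q,r)$ is inert and $|p|\le1$. All coordinates are integral and the determinant is $1$, so $s_p=s_q=s_r=0$. All three terms are nonnegative.

Case 3: $(q,r)$ is inert and $x=\log|p|>0$. Then $|q|=|r|=1$, $s_p=0$ and $s_q=s_r=x$, and the other two edges are not inert. So $(\lambda_p,\lambda_q,\lambda_r)=(-2x,x,x)$.

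\emph{Step 4.} By Steps 2 and 3, the sum vanishes almost everywhere, and each of $\lambda_p,\lambda_q,\lambda_r$ has integral zero. Put $\alpha=\log^+|p|$ and $\beta=s_p$ in Case 1, and $\alpha=\beta=0$ in the other cases. Then $(z_p,z_q,z_r)$ is zero in Cases 1 and 2, and is $(x,0,0)$ in Case 3. This proves (1), and shows that $\lambda_p=z_q+z_r-2z_p$ for every labeling. Statements (2) and (3) follow.

Finally, if $q$ and $r$ had small coordinates, then $\int\lambda_p=0$ would force $|p|\le1$ almost everywhere. This would give $h(T)=o(H)$, so (4) holds. \qed

\medskip
By (4), two free triangles with a common edge have comparable heights. By (1), that edge determines $\alpha$ and $\beta$. So the function $z_q$ attached to a common vertex is the same for both, and $\int z_a$ has the same value for all four vertices.

\begin{lemma}\label{Lem:slide}
If free triangles $(p,q,r)$ and $(p',q,r)$ differ by a slide with parameter $t$, then $\min(z_p,z_{p'})=0$ and
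$$\log|t|=z_p+z_{p'}-z_q-z_r.$$
\end{lemma}

{\bf Proof.} Apply the ultrametric inequality through $q$ and through $r$. Since $\min(z_q,z_r)=0$, we get $\log|p-p'|\le\max(z_p,z_{p'})+\beta$. Hence
$$\log|t|\le\max(z_p,z_{p'})-z_q-z_r\le z_p+z_{p'}-z_q-z_r.$$
Both ends have integral zero, so equality holds throughout. \qed

\subsection{A long strip}
Fix $H=h(T_0)$, and let $\zeta$ be the common value of $\int z_a$ for the vertices of $T_0$. It is also the value for every vertex occurring in $\gamma'$. If $\zeta$ were zero, Lemma \ref{Lem:slide} would make all the slide parameters of $\gamma'$ small, contrary to \eqref{Eq:frame}. Thus $\zeta>0$.

Choose $J>3/\eps$. Starting from $T_0=(p_0,p_1,p_2)$, build a strip by letting $T_i$ be a general slide of $T_{i-1}$ along $e_i=(p_i,p_{i+1})$ over $\{R,p_0,\dots,p_{i+1}\}$. All the $T_i$ are remote from $R$. Let $y=(t_1,\dots,t_J)\in F_H^J$ be the vector of parameters.

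\begin{lemma}\label{Lem:strip}
For $1\le i\le J$ we have
\begin{enumerate}
\item $p_{i+2}\notin\dcl(R,p_0,\dots,p_{i+1})$;
\item $p_{i-1}\notin\dcl(R,p_i,\dots,p_{J+2})$;
\item $y\notin\dcl(R,T_0,T_J)$.
\end{enumerate}
In particular, $t_1,\dots,t_J$ are algebraically independent over $\QQ$.
\end{lemma}

{\bf Proof.} Statement (1) holds by construction, and it implies the last assertion. The tuple $(p_{i+2},\dots,p_{J+2})$ has coarse dimension $\sum_{j\ge i}\delta(\cT_{e_j})$ both over $Re_i$ and over $Re_ip_{i-1}$. By additivity and \eqref{Eq:remote},
$$\delta(p_{i-1}/R,p_i,\dots,p_{J+2})=\delta(p_{i-1}/Re_i)>0.$$
This gives (2). The whole strip has coarse dimension at least $J\eps$ over $RT_0$, hence at least $J\eps-3>0$ over $RT_0T_J$. This gives (3). \qed

\medskip
Write $z_j$ for $z_{p_j}$. The functions $z_0,\dots,z_{J+2}$ are linearly independent over $\QQ$. Indeed, the first three are nonzero and have disjoint supports. Suppose $z_{i+2}$ were a combination of its predecessors. A conjugate $p'\ne p_{i+2}$ over $\{R,p_0,\dots,p_{i+1}\}$ would then have $z_{p'}=z_{i+2}$, and Lemma \ref{Lem:slide} would give $z_{i+2}=0$.

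We may therefore define the \emph{moment} of $\sum m_jz_j$ to be $\sum jm_j$. We shall need the following three functions:
$$\begin{array}{rcll}
\log|t_i|&=&z_{i-1}-z_i-z_{i+1}+z_{i+2},&\text{of moment }0,\\[2pt]
\lambda_i^+&:=&z_i+z_{i+1}-2z_{i+2},&\text{of moment }-3,\\[2pt]
\lambda_i^-&:=&z_i+z_{i+1}-2z_{i-1},&\text{of moment }3.
\end{array}$$
All three have integral zero.

\subsection{Units have moment zero}
Let $1\le a\le b+1\le J+1$. Call $\psi\in F_H^\times$ an \emph{$[a,b]$-unit} if it is algebraic over $k(t_a,\dots,t_b)$ and $\log|\psi|$ is an integer combination of $z_{a-1},\dots,z_{b+2}$. The moment of $\psi$ means that of $\log|\psi|$.

\begin{proposition}\label{Prop:units}
Every $[a,b]$-unit has moment zero.
\end{proposition}

{\bf Proof.} We argue by induction on $b-a$. If $b=a-1$, then $\psi\in k$ and $\log|\psi|=0$. Let $b\ge a$, and let $L$ be the algebraic closure of $k(t_a,\dots,t_{b-1})$ in $F$.

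\begin{claim}
Let $\psi$ be an $[a,b]$-unit of moment $\mu\ne0$ such that $z_{b+2}$ does not occur in $\log|\psi|$. Then there is $\tau\in L$ such that $\theta=1/t_b-\tau$ satisfies
$$\log|\theta|=\lambda_b^-\qquad\text{and}\qquad\psi^3\theta^{-\mu}\in L.$$
\end{claim}

{\bf Proof of claim.} Put $u=1/t_b$, and let $G(U,\Psi)$ be an irreducible polynomial over $L$ with $G(u,\psi)=0$. It remains irreducible over $F$. By induction $\psi\notin L$, so $G$ involves $U$.

By Lemma \ref{Lem:strip}(1), the pair $(u,\psi)$ has conjugates $(u_j,\psi_j)$, $j\ge1$, over $\{R,p_0,\dots,p_{b+1}\}$ with $u,u_1,u_2,\dots$ distinct. They lie on the curve $G=0$. We have $\log|\psi_j|=\log|\psi|$, since this function is expressed through the fixed vertices. Apply Lemma \ref{Lem:slide} to the three slides with parameters $1/u$, $1/u_j$ and $1/u_j-1/u$. It gives
$$\log|u_j-u|=\lambda_b^-.$$
Put $\sigma=u_1-u$. The irreducible curve $G(u+\sigma X,\psi\Psi)=0$ then has infinitely many points with small coordinates. So its equation is proportional to one with small coefficients.

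Regard $G$ as a polynomial in $\Psi$, and choose a coefficient of positive degree in $U$. Let $\tau\in L$ be the mean of its roots. Then $(\tau-u)/\sigma$ is the mean of the roots of a polynomial with small coefficients, so it is small. It is nonzero because $u\notin L$. Thus $\theta=u-\tau$ has $\log|\theta|=\lambda_b^-$, and $G(\tau+\theta X,\psi\Psi)$ is also proportional to a polynomial with small coefficients.

Write $G(\tau+U,\Psi)=\sum c_{ij}U^i\Psi^j$, with $c_{ij}\in L$. For any two nonzero terms, $(c_{ij}/c_{i'j'})\,\theta^{i-i'}\psi^{j-j'}$ is small. Hence $c_{ij}/c_{i'j'}$ is an $[a,b-1]$-unit, and by induction
$$3(i-i')+\mu(j-j')=0.$$
All the exponents thus lie on one line of direction $(-\mu,3)$. The equation $\sum c_{ij}\theta^i\psi^j=0$ now shows that $\psi^3\theta^{-\mu}$ is algebraic over $L$. \qed(Claim)

\medskip
Suppose that some $[a,b]$-unit has nonzero moment. Multiplying it by a power of $t_b$, we may remove $z_{b+2}$. The claim then provides an $[a,b]$-unit $\theta=1/t_b-\tau$ of moment $3$.

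If $a=b$, then $\tau\in k$ and $\log|1-\tau t_b|=z_{b+2}-z_{b-1}$. On the set where $z_{b-1}>0$, which has positive measure, we get $|t_b|>1$ and $|1-\tau t_b|<1$. This is impossible.

If $a<b$, then $z_{a-1}$ does not occur in $\log|\theta|$. By Lemma \ref{Lem:strip}(2), the proof of the claim applies to the strip read backwards, with $t_a$ and $\lambda_a^+$ in place of $t_b$ and $\lambda_b^-$. Apply it to $\theta$. As $\lambda_a^+$ has moment $-3$, we obtain elements $\tau'$ and $\xi$, algebraic over $k(t_{a+1},\dots,t_b)$, with $\theta\,(1/t_a-\tau')=\xi$. That is,
$$\tau=\frac1{t_b}-\frac{\xi\,t_a}{1-\tau't_a}.$$
So $\tau$ is a rational function of $t_a$ over the algebraic closure of $k(t_{a+1},\dots,t_b)$, with value $1/t_b$ at $t_a=0$. On the other hand, $\tau$ is a root of a polynomial whose coefficients lie in $k(t_{a+1},\dots,t_{b-1})[t_a]$ and are not all divisible by $t_a$. Setting $t_a=0$ shows that $1/t_b$ is algebraic over $k(t_{a+1},\dots,t_{b-1})$, a contradiction. \qed

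\subsection{Reading the strip from both ends}
Let $C=\{R,T_0,T_J\}$, which fixes the scale, and let $Y$ be the locus of $y$ over $C$. It has positive dimension by Lemma \ref{Lem:strip}(3), and $\last$ is constant on it. By Propositions \ref{Prop:forms} and \ref{Prop:notgt},
$$0\le\kappa=\kappa(Y)<\dim Y.$$
Put $\rho=\dim Y-\kappa\ge1$. Enlarge $C$ and choose $\phi_1,\dots,\phi_\kappa$ as in Proposition \ref{Prop:Iitaka}.

Let $Y'$ be the geometric component through $y$ of the fiber of $(\phi_1,\dots,\phi_\kappa)$. It is birational to the geometric generic fiber of the Iitaka fibration, so $p_g(Y')\le1$. By Proposition \ref{Prop:forms}, $Y'$ is defined over $\overline{\QQ(y)}$. Its tangent space
$$W=T_yY'=\bigcap_i\ker d\phi_i\subset T_yY$$
has dimension $\rho$ and is also defined over $F_H$. Hence the ratios of its Pl\"ucker coordinates lie in $F_H$ and are algebraic over $k(t_1,\dots,t_J)$.

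Fix a generator $w$ of $\bigwedge^\rho W$ over $F_H$, and put
$$\Lambda=\sup_{f_1,\dots,f_\rho}\Big(\log|df_1\wedge\dots\wedge df_\rho(w)|-2\sum_i\log^+|f_i(y)|\Big),$$
with the $f_i$ ranging as in Proposition \ref{Prop:tangent}. Apply that proposition to the tuples $(f_1,\dots,f_\rho,\phi_1,\dots,\phi_\kappa)$. Their Jacobian is $df_1\wedge\dots\wedge df_\rho(w)$ times a fixed nonzero element of $F_H$, and the $\phi_i(y)$ are small. By the product formula,
\begin{equation}\label{Eq:Lambda}
\int\Lambda\le0.
\end{equation}

Choose an echelon basis $(w_i)_{i\in I}$ of $W$, with $dt_i(w_i)=1$ and $dt_j(w_i)=0$ for $j<i$. The triangle $T_0$ is constant on $Y$. So, by \eqref{Eq:strip}, the vector $w_i$ fixes $p_0,\dots,p_{i+1}$ and moves $p_{i+2}$ by $p_{i+1}-p_i$. For each $i\in I$, let $f_i$ be a rational function over $k$ of the triangle $T_i$. The matrix $(df_i(w_j))$ is then triangular, with diagonal entries $\partial_{p_{i+2}}f_i$. Write $dt_I=\bigwedge_{i\in I}dt_i$. Proposition \ref{Prop:structure}(3) gives
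\begin{equation}\label{Eq:forward}
\Lambda\ge\log|dt_I(w)|+\sum_{i\in I}\lambda_i^+.
\end{equation}

Now choose an echelon basis $(w'_i)_{i\in I'}$ in the opposite order, with $dt_i(w'_i)=1$ and $dt_j(w'_i)=0$ for $j>i$. The triangle $T_J$ is also constant on $Y$. So $w'_i$ fixes $p_i,\dots,p_{J+2}$ and moves $p_{i-1}$ by $p_i-p_{i+1}$. Using functions of $T_{i-1}$, we get in the same way
\begin{equation}\label{Eq:backward}
\Lambda\ge\log|dt_{I'}(w)|+\sum_{i\in I'}\lambda_i^-.
\end{equation}

The right sides of \eqref{Eq:forward} and \eqref{Eq:backward} have integral zero. By \eqref{Eq:Lambda}, both inequalities are equalities. The ratio $\psi=dt_I(w)/dt_{I'}(w)$ of Pl\"ucker coordinates therefore satisfies
$$\log|\psi|=\sum_{i\in I'}\lambda_i^--\sum_{i\in I}\lambda_i^+.$$
So $\psi$ is a $[1,J]$-unit of moment $6\rho\ne0$. This contradicts Proposition \ref{Prop:units} and proves the Main Theorem. \qed

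\subsection{Towards arbitrary point sets}
Every finite configuration in $\CC^2$ specializes to one over a number field. Oppenheim's problem for all real points would thus have exponent $2$ if $c(d,\eps)$ could be taken independent of $d$. Our argument does not give this. The bound on the degree is needed to apply Theorem V, and again in Section \ref{Ssec:frame} to ensure that a free triangle has large height. Configurations of bounded height over fields of growing degree are therefore not covered.

\end{document}
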